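\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lov\'asz Numbers of Majorana Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hastings and O'Donnell conjectured that the anticommutation graph of the degree $q$ monomials in $n$ Majorana operators has Lov\'asz number $\binom{n/2}{q/2}$ when $n$ is large. We prove this, and we show that the transition happens at $n\asymp q^2\log q$, up to a sparse exceptional set. The formula holds for all even $n\ge Cq^2\log q$ with at most $q^{3/2}$ exceptions, and for every large even $q$ it fails at some even $n\ge cq^2\log q$. As an application, we prove the dimension-free form of Yang's conjecture on fermionic reduced density matrices for $n\ge Cq^2\log q$ particles, outside the same exceptional set.
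\end{abstract}

\section{Introduction}

We consider a semidefinite program that bounds the correlations in a system of fermions. Let $n$ and $q$ be even, with $2\le q\le n/2$. The \emph{Majorana graph} has the $q$-subsets of $\{1,\dots,n\}$ as vertices. Two subsets are adjacent when their intersection is odd, that is, when the corresponding products of Majorana operators anticommute. The \emph{Lov\'asz number} \cite{Lovasz} of this graph is
\[
\vartheta(n,q):=\max\Big\{\sum_{S,T}M_{ST}\ \Big|\ M\succeq0,\ \operatorname{tr}M=1,\ M_{ST}=0\text{ if }|S\cap T|\text{ is odd}\Big\}.
\]
We write $L(n,q)$ for the maximum when the condition $M_{ST}=0$ is relaxed to $M_{ST}\le0$. If we split $\{1,\dots,n\}$ into pairs, the unions of $q/2$ pairs form an independent set. This gives the \emph{pairing bound}
\[
B(n,q):=\binom{n/2}{q/2}\le\vartheta(n,q)\le L(n,q).
\]

Hastings and O'Donnell \cite{HO} conjectured that $\vartheta=B$ once $n$ is large in terms of $q$, and they verified this for small $q$. The same quantity controls the commutation index used in the study of the SYK model \cite{ACKK}. Linz \cite{Linz} found its leading term for fixed $q$. The number $L$ is tied to a conjecture of Yang \cite{Yang63} on reduced density matrices, which is also known to leading order for fixed $q$ \cite{deF}. We are interested in exact values, and in how large $n$ must be when $q$ grows.

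Section \ref{sec:prelim} uses the symmetric group to reduce both programs to linear programs, written in two orthonormal bases of $\R^{q+1}$. In Section \ref{sec:comm} we study an operator that reverses parity in both bases. Section \ref{sec:upper} contains our main result, Theorem \ref{thm:main}: we have $\vartheta=L=B$ for all even $n\ge Cq^2\log q$ with at most $q^{3/2}$ exceptions, all smaller than $q^3$. At an exception the relative error is at most $e^{-cn/q^2}$. In Section \ref{sec:lower} we show that for every large even $q$ there is an even $n\ge cq^2\log q$ with $\vartheta>B$. Section \ref{sec:yang} gives the application to Yang's conjecture. We do not decide whether the exceptional set in Theorem \ref{thm:main} is empty, and we settle Yang's conjecture only in its dimension-free form and in the range of that theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q\ge2$ is even and $N=n-q$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute.

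\subsection{Symmetry reduction}

We recall the reduction of Delsarte \cite{Delsarte} and Schrijver \cite{Schrijver}. Let $A_k$ be the $0/1$ matrix of the relation $|S\setminus T|=k$. Its row sums are $v_k=\binom qk\binom Nk$. The permutation representation of $S_n$ on $q$-subsets is a sum of distinct irreducibles of dimensions $m_i=\binom ni-\binom n{i-1}$, for $0\le i\le q$. On the $i$th one, $A_k/v_k$ acts by the Hahn polynomial
\[
\varphi_i(k)=\sum_{j=0}^i(-1)^j\frac{\binom ij\binom{n+1-i}j}{\binom qj\binom Nj}\binom kj .
\]
After averaging over $S_n$, we may assume that $M=\binom nq^{-1}\sum_kt_kA_k/v_k$. This matrix has trace $t_0$ and entry sum $\sum_kt_k$. It is positive semidefinite exactly when $\sum_kt_k\varphi_i(k)\ge0$ for every $i$. Edges of the graph correspond to odd $k$.

\begin{ex}
Let $q=4$. For $n=12$, the constraint with $i=3$ reads $1-t_2/14-t_4/14\ge0$, so $\vartheta(12,4)=15=B(12,4)$. For $n=8$, the $14$ affine planes of $\mathbb F_2^3$ form an independent set, whereas $B(8,4)=6$.
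\end{ex}

\subsection{Two orthonormal bases}

Let $e_0,\dots,e_q$ be the standard basis of $\R^{q+1}$. A vector is \emph{even} or \emph{odd} if it is supported on the indices of that parity. By the orthogonality of the Hahn polynomials, the vectors
\[
f_i=\binom nq^{-1/2}\sum_k\sqrt{m_iv_k}\,\varphi_i(k)\,e_k
\]
form a second orthonormal basis. The substitution $x_k=t_k/\sqrt{v_k}$ gives the following.

\begin{prop}\label{prop:lp}
The number $\binom nq^{-1/2}L(n,q)$ is the maximum of $\ip x{f_0}$ subject to
\begin{equation}\label{eq:lp}
x_0=1,\qquad x_k\le0\ \text{ for odd }k,\qquad\ip x{f_i}\ge0\ \text{ for all }i.
\end{equation}
The maximum over the even vectors satisfying \eqref{eq:lp} is $\binom nq^{-1/2}\vartheta(n,q)$.
\end{prop}

Define symmetric operators by $Xe_k=ke_k$ and $Yf_i=i(n+1-i)f_i$. The difference equation and the recurrence of the Hahn polynomials \cite[Section 9.5]{KLS} say that $Y$ is tridiagonal in the first basis and $X$ is tridiagonal in the second. The off-diagonal entries are
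\[
\ip{e_{k+1}}{Ye_k}=-na_k,\qquad\ip{f_{i+1}}{Xf_i}=-\frac{nb_i}{n-2i},
\]
where
\[
a_k=\frac{k+1}n\sqrt{(q-k)(N-k)},\qquad
b_i=\frac{(q-i)(N-i)}n\sqrt{\frac{(i+1)(n+1-i)}{(n-2i)^2-1}}.
\]
These facts amount to identities of rational functions of $n$. They therefore hold for all real $n\ge100q^2$, and from now on $n$ is such a real parameter unless we say otherwise.

Let $W$ be the orthogonal matrix with $We_k=f_{q-k}$. As $n\to\infty$, the matrix $Y/n$ tends to $\operatorname{diag}(q-k)$, and $\varphi_i(q-i)$ tends to $1/\binom qi>0$. Hence $W\to I$.

\section{Properties of the commutator}\label{sec:comm}

Our main tool is the skew-symmetric operator $D=(XY-YX)/n$, which up to scale is the third generator of the Hahn algebra \cite{GLZ}. The formulas above give
\[
De_k=a_{k-1}e_{k-1}-a_ke_{k+1},\qquad Df_i=b_if_{i+1}-b_{i-1}f_{i-1}.
\]
Thus $\tilde D=W^TDW$ has the same form as $D$, with $\tilde a_k=b_{q-1-k}$ in place of $a_k$. Let $\Delta$ be the matrix of this form with entries $\delta_k=(k+1)\sqrt{(q-k)/n}$. Both $a_k$ and $\tilde a_k$ equal $\delta_k(1+O(q/n))$.

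We use the submultiplicative norm $\|M\|_*=\sum_d2^{|d|}\max_k|M_{k+d,k}|$, which dominates the operator norm. Then
\begin{equation}\label{eq:eps}
\|D-\Delta\|_*+\|\tilde D-\Delta\|_*=O(\varepsilon),\qquad\text{where }\varepsilon:=q^{5/2}n^{-3/2}.
\end{equation}

\subsection{The kernel}

The kernel of $D$ is spanned by the even vector $z$ with $z_0=1$ and $a_kz_k=a_{k+1}z_{k+2}$. Put
\[
\tilde z=W^Tz,\qquad\kappa=\ip z{f_0}=\tilde z_q,\qquad\zeta_k=q^{1/4}(k+1)^{-1/2}(q-k+1)^{-1/4}.
\]
Note that $q^{-1/2}\lesssim\zeta_k\lesssim1$ and $\sum_k\zeta_k^2\lesssim\log q$.

\begin{lemma}\label{lem:kernel}
The vector $\tilde z$ is even, and $\kappa=\binom nq^{-1/2}B(n,q)\asymp q^{-1/4}$. For even $k$ we have $z_k\asymp\tilde z_k\asymp\zeta_k$. If moreover $k<q$, then $a_kz_k\asymp\tilde a_k\tilde z_k\asymp\sqrt{q/n}\,/\zeta_k$.
\end{lemma}

\begin{proof}
The numbers $t_k=\sqrt{v_k}\,z_k$ satisfy $t_{k+2}=t_k(q-k)(N-k)/(k+2)^2$. So $t_{2j}=\binom{q/2}j\binom{N/2}j$, and their sum is $B(n,q)$. This gives the formula for $\kappa$. Wallis' estimate gives
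\[
z_k\asymp\prod_{l<k,\ l\text{ even}}\frac{l+1}{l+2}\sqrt{\frac{q-l}{q-l-1}}\asymp\zeta_k .
\]
The vector $\tilde z$ spans the kernel of $\tilde D$, so it is even and $\tilde z_k/\tilde z_0\asymp\zeta_k$. Finally, $\tilde z_0\asymp1$ because $\|\tilde z\|=\|z\|$ and $\kappa>0$.
\end{proof}

In particular $z$ is feasible for \eqref{eq:lp}, and it attains the pairing bound. The kernel also lets us invert $D$. If $u$ is odd, a telescoping sum gives
\begin{equation}\label{eq:sum}
a_kz_ku_{k+1}=\sum_{l\le k}z_l(Du)_l\qquad(k<q\text{ even}).
\end{equation}
The same identity holds for $\tilde D$, $\tilde a$ and $\tilde z$. In the other direction, define two maps from odd vectors to even vectors by
\[
(G_0u)_k=-z_k\sum_{l\ge k}\frac{u_{l+1}}{a_lz_l},\qquad(G_qu)_k=z_k\sum_{l<k}\frac{u_{l+1}}{a_lz_l},
\]
where $l<q$ is even. Both satisfy $DG_pu=u$. By Lemma \ref{lem:kernel}, their Frobenius norms obey
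\begin{equation}\label{eq:G}
\|G_p\|_F\lesssim\sqrt{n/q}\,\log q .
\end{equation}

\subsection{Dependence on $n$}

A prime denotes the derivative in $n$. The first step of the next proof is the standard computation behind the Toda flow \cite{Moser}.

\begin{prop}\label{prop:flow}
We have $W^TW'=-\Delta/(2n)+R$ with $\|R\|_*=O(\varepsilon/n)$.
\end{prop}

\begin{proof}
Let $g(k)=v_k'/v_k$. Since $\varphi_i$ has degree $i$, the vector $f_i'-\frac12g(X)f_i$ lies in the span of $f_0,\dots,f_i$. Hence $\ip{f_j}{f_i'}=\frac12\ip{f_j}{g(X)f_i}$ for $j>i$. These numbers determine the skew-symmetric matrix $W^TW'$. For $0\le k\le q$,
\[
g(k)=\sum_{l=0}^{k-1}\frac1{N-l}=\sum_{s\ge1}c_sk^s,\qquad c_s=\sum_{r\ge1}(N+r)^{-s-1}\le N^{-s}.
\]
Since $c_1=1/n+O(q/n^2)$, the term $s=1$ contributes $-\Delta/(2n)+O(\varepsilon/n)$.

In the basis $f_i$, the diagonal entries of $X$ lie in $[0,q]$, and its off-diagonal part has $*$-norm $\omega=O(q^{3/2}n^{-1/2})$, with $\omega\le q$. So the off-diagonal part of $X^s$ has $*$-norm at most $s(2q)^{s-1}\omega$. The terms $s\ge2$ therefore contribute $O(q\omega/n^2)=O(\varepsilon/n)$.
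\end{proof}

Define reflections by $\sigma_ee_k=(-1)^ke_k$ and $\sigma_ff_i=(-1)^if_i$, so that $\sigma_f=W\sigma_eW^T$. Both anticommute with $D$. Since $D$ is an irreducible tridiagonal matrix, its eigenvalues $0,\pm\mathrm i\mu_1,\dots,\pm\mathrm i\mu_{q/2}$ are simple. Hence $z^\perp$ is an orthogonal sum of planes $E_m$, and $\sigma_e$ and $\sigma_f$ act on each plane as reflections in lines. Let $\theta_m$ be the angle between the two lines, defined by
\[
\sigma_f\sigma_e=\exp(2\theta_mD/\mu_m)\quad\text{on }E_m .
\]
We choose $\theta_m$ continuous in $n$, with limit $0$ at infinity. Let $\pm\mathrm i\nu_m$ be the nonzero eigenvalues of $\sqrt n\,\Delta$, a matrix that does not depend on $n$. We list the positive numbers $\mu_m$ and $\nu_m$ in increasing order.

\begin{prop}\label{prop:angles}
We have $\sqrt q/\log q\lesssim\nu_m\le2q^{3/2}$ and
\[
\mu_m=\frac{\nu_m}{\sqrt n}+O(\varepsilon),\qquad
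\theta_m=\frac{\nu_m}{\sqrt n}+O(\varepsilon),\qquad
\theta_m'=-\frac1{2n}\Big(\frac{\nu_m}{\sqrt n}+O(\varepsilon)\Big).
\]
\end{prop}

\begin{proof}
The estimate for $\mu_m$ follows from \eqref{eq:eps} and Weyl's inequality. The upper bound on $\nu_m$ holds because $\sqrt n\,\delta_k\le q^{3/2}$. For an odd unit vector $u\in E_m$ we have $1=-\ip{G_0u}{Du}\le\|G_0\|\mu_m$. Using \eqref{eq:G} and letting $n\to\infty$ gives the lower bound.

By Proposition \ref{prop:flow} and \eqref{eq:eps},
\begin{equation}\label{eq:Z}
Z:=W'W^T=-D/(2n)+O(\varepsilon/n)
\end{equation}
in operator norm. For $U=\sigma_f\sigma_e$ this yields $U'U^{-1}=Z-\sigma_fZ\sigma_f=-D/n+O(\varepsilon/n)$. Take a smoothly varying unit eigenvector of $D$ with eigenvalue $\mathrm i\mu_m$. It is an eigenvector of the orthogonal matrix $U$ with eigenvalue $e^{2\mathrm i\theta_m}$. Differentiating this eigenvalue gives $2\theta_m'=-\mu_m/n+O(\varepsilon/n)$. The estimate for $\theta_m$ follows by integrating from $n$ to $\infty$.
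\end{proof}

\section{Optimality of the Pairing Bound}\label{sec:upper}

To prove that $L=B$, it is enough to write $\kappa e_0-f_0=w-u$, where $u$ is a nonnegative combination of the $e_k$ with $k$ odd and $w$ is a nonnegative combination of the $f_i$ with $i$ odd. Indeed, every feasible $x$ then satisfies
\[
\kappa-\ip x{f_0}=\ip xw-\ip xu\ge0 .
\]
When $n$ is much smaller than $q^3$, the matrix $W$ is far from the identity. However, the entries of $D$ are still small near the indices $0$ and $q$. We solve the equation approximately by working near these two ends, and we then remove the error using the angles $\theta_m$.

Fix a sufficiently small absolute constant $\tau>0$, and then a constant $C$ that is sufficiently large in terms of $\tau$. In this section
\[
n\ge Cq^2\log q,\qquad J=\lfloor\tau^2n/q^2\rfloor-1 .
\]
By the choice of $C$, we may assume that $2^{J/2}$ exceeds any of the fixed powers of $n$ that occur below. For an end $p\in\{0,q\}$, let $\|x\|_{(p)}$ be the Euclidean norm of the vector with coordinates $2^{\min(|k-p|,J)}x_k$. The associated operator norm is at most $\|\cdot\|_*$.

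\begin{lemma}\label{lem:local}
Let $g^0=e_0$ and $g^q=f_0$. For each $p\in\{0,q\}$ there are even vectors $y^p,\tilde y^p,r^p$ with
\[
W\tilde y^p-y^p=D(g^p+r^p),\qquad\|r^p\|=O(2^{-J}).
\]
Moreover, each of $y^p$, $\tilde y^p$ and $We_p$ is within $O(\tau)$ of $e_p$ in the norm $\|\cdot\|_{(p)}$.
\end{lemma}

\begin{proof}
Unless stated otherwise, estimates in this proof refer to $\|\cdot\|_{(p)}$. Let $\Pi$ project onto the coordinates with $|k-p|\le J$. The entries of $\Delta$ and $D$ in the corresponding columns are at most $q\sqrt{(J+1)/n}\le\tau$ in absolute value. So $D\Pi=O(\tau)$. Also, conjugation by the weights changes the skew-symmetric matrices $D$ and $\Delta(t)$, $t\ge n$, by matrices of Euclidean operator norm $O(\tau)$. Hence $e^{sD}$ and $e^{s\Delta(t)}$ are $O(1)$ for $|s|\le1$.

By Proposition \ref{prop:flow}, the matrix $V=We^{-\Delta}$ satisfies $V'=Ve^\Delta Re^{-\Delta}$, and it tends to $I$ at infinity. Gronwall's inequality on $[n,\infty)$, with the weights held fixed, gives $V=I+O(\varepsilon)$. With \eqref{eq:eps} and Duhamel's formula we get
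\[
W=e^D+O(\varepsilon),\qquad(e^{sD}-I)\Pi=O(\tau),\qquad(W-I)\Pi=O(\tau).
\]

Let $P_{\rm ev}$ and $P_{\rm odd}$ be the projections onto even and odd vectors. For even $y$ we have $P_{\rm odd}e^Dy=\sinh(D)y$. Therefore
\[
P_{\rm odd}Wy=D(y+Hy),\qquad H=\int_0^1(\cosh(sD)-I)\,ds+G_pP_{\rm odd}(W-e^D).
\]
The operator $H$ preserves even vectors. Since $G_p$ moves coordinates only toward $p$, conjugation by the weights does not increase its entries in absolute value. So \eqref{eq:G} gives
\[
H\Pi=O(\tau+q^2\log q/n)=O(\tau).
\]

Now set $y^*=(I+H\Pi)^{-1}P_{\rm ev}g^p$, which equals $e_p+O(\tau)$. Let $\tilde y^p=\Pi y^*$ and $r^p=\tilde y^p-y^*$. The weights equal $2^J$ on the support of $r^p$, so its Euclidean norm is $O(2^{-J})$. By construction $(I+H)\tilde y^p=P_{\rm ev}g^p+r^p$. Hence $y^p:=W\tilde y^p-D(g^p+r^p)$ is even, and it equals $P_{\rm ev}(W\tilde y^p-Dg^p)$. Finally, $Dg^p$ is either $-a_0e_1$ or $b_0We_{q-1}$, and both are $O(\tau)$. Thus $y^p=e_p+O(\tau)$.
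\end{proof}

Let $P$ be the orthogonal projection onto $z^\perp$, and let $D^+$ be the pseudoinverse of $D$. Put $u^p=D^+y^p$ and $w^p=D^+W\tilde y^p$. Then $u^p$ and $W^Tw^p$ are odd, and their norms are $n^{O(1)}$ by \eqref{eq:G}. They satisfy
\begin{equation}\label{eq:ends}
w^p-u^p=P(g^p+r^p).
\end{equation}

\begin{prop}\label{prop:cert}
The vectors $u=\kappa u^0-u^q$ and $w=\kappa w^0-w^q$ satisfy
\[
w-u=\kappa e_0-f_0+r,\qquad r\perp z,\qquad\|r\|=O(2^{-J}).
\]
All odd-indexed coordinates of $u$ and of $W^Tw$ are at least $1/n$.
\end{prop}

\begin{proof}
The equation follows from \eqref{eq:ends}, because $\kappa e_0-f_0$ is orthogonal to $z$.

For both ends we have $\zeta_k\le\zeta_p(1+|k-p|)^{1/4}$. By Cauchy--Schwarz, every vector $x$ therefore satisfies $\sum_k\zeta_k|x_k|\lesssim\zeta_p\|x\|_{(p)}$. Applying this to $We_p-e_p$ gives
\[
z_q=\kappa(1+O(\tau)),\qquad\tilde z_0=1+O(\tau).
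\]
Applying it to $y^p-e_p$ shows that $y=\kappa y^0-y^q$ satisfies
\[
\sum_{l\le k}z_ly_l=\kappa(1+O(\tau))\quad(k<q),\qquad\ip zy=O(\tau\kappa).
\]
Now $Du=y-\ip zyz/\|z\|^2$, and the second term changes each partial sum by at most $|\ip zy|$. So \eqref{eq:sum} and Lemma \ref{lem:kernel} give
\[
u_{k+1}\ge\frac\kappa{2a_kz_k}\gtrsim q^{-5/4}\sqrt n ,
\]
which exceeds $1/n$. The argument for $W^Tw$ is the same, with $\tilde D$, $\tilde z$ and $\tilde y^p$ in place of $D$, $z$ and $y^p$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, for all even $q\ge2$ and all even $n\ge Cq^2\log q$,
\[
\binom{n/2}{q/2}\le\vartheta(n,q)\le L(n,q)\le\big(1+e^{-cn/q^2}\big)\binom{n/2}{q/2}.
\]
Moreover, $\vartheta(n,q)=L(n,q)=\binom{n/2}{q/2}$ for all such $n$ outside a set $\mathcal R_q$. This set has at most $q^{3/2}$ elements, all smaller than $q^3$.
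\end{theorem}

\begin{proof}
Let $\mathcal R_q$ consist of the even $n\ge Cq^2\log q$ such that $|\theta_m(n)-l\pi|<1/(2n)$ for some $m$ and some integer $l\ge1$.

We first bound this set. In our range $\varepsilon=O(\nu_m/(C\sqrt n))$, so Proposition \ref{prop:angles} gives
\[
0.9\,\frac{\nu_m}{\sqrt n}\le\theta_m\le1.1\,\frac{\nu_m}{\sqrt n},\qquad\theta_m'\le-\frac{\theta_m}{3n}.
\]
If $\theta_m\ge3$ on $[n,n+2]$, then it drops by at least $2/(n+2)\ge1/n$ there. So each pair $(m,l)$ contributes at most one element to $\mathcal R_q$. There are $q/2$ values of $m$, and $3l\le2.2\,q^{3/2}/\sqrt n$. It follows that $|\mathcal R_q|\le q^{3/2}$ and that $n<q^3$ for every $n\in\mathcal R_q$.

Suppose that $n\notin\mathcal R_q$. Then $|\sin\theta_m|\gtrsim1/n$ for every $m$. In the plane $E_m$, the $(-1)$-eigenlines of $\sigma_e$ and $\sigma_f$ meet at the angle $\theta_m$. We can therefore write the vector $r\perp z$ of Proposition \ref{prop:cert} as $\hat w-\hat u$, where $\hat u$ and $W^T\hat w$ are odd and have norm $O(n2^{-J})<1/n$. Then
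\[
\kappa e_0-f_0=(w-\hat w)-(u-\hat u)
\]
is a decomposition with nonnegative coefficients, and $L=B$.

It remains to prove the upper bound for all $n$ in our range. Let $x$ satisfy \eqref{eq:lp}, and put $\tilde x=W^Tx$, which has nonnegative coordinates. Proposition \ref{prop:cert} gives
\begin{equation}\label{eq:slack}
\frac{\|P_{\rm odd}x\|+\|P_{\rm odd}\tilde x\|}n\le\ip x{w-u}\le\kappa-\ip x{f_0}+O(2^{-J})\|x\|.
\end{equation}
So both odd parts have norm at most $n^{O(1)}(1+2^{-J}\|x\|)$. Next, pair $x$ with \eqref{eq:ends} for $p=0$. Since $Pe_0=e_0-z/\|z\|^2$ and $x_0=1$, we get a bound of the same form for $\ip xz$. On the other hand, $\ip xz=\ip{\tilde x}{\tilde z}\gtrsim q^{-1/2}\|P_{\rm ev}\tilde x\|$. Altogether $\|x\|\le n^{O(1)}(1+2^{-J}\|x\|)$, and hence $\|x\|\le n^{O(1)}$. Now \eqref{eq:slack} gives $\ip x{f_0}\le\kappa(1+2^{-J/2})$.
\end{proof}

In particular, the conjecture of Hastings and O'Donnell holds for every even $q$.

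\section{Failure of the Pairing Bound}\label{sec:lower}

When $\theta_m$ is a multiple of $\pi$, the plane $E_m$ contains a vector that is even in both bases. We use this vector to improve on $z$. First we show that it has a large enough component along $f_0$. The proof rests on a sum rule for Jacobi matrices due to Dombrowski \cite{Dombrowski}.

\begin{lemma}\label{lem:amp}
There is an absolute constant $c_0>0$ such that the following holds for all large even $q$. Suppose that $100q^2\le n\le c_0q^2\log q$ and $49\le\mu_m\le1011$. If $\xi\in E_m$ is a unit vector fixed by $\sigma_f$, then $|\ip\xi{f_0}|\ge q^{-0.55}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_m$. The matrix $D$ has an eigenvector $\sum_j\mathrm i^jh_jf_j$, where $h$ is real and
\begin{equation}\label{eq:rec}
h_0=1,\qquad\mu h_j=b_jh_{j+1}+b_{j-1}h_{j-1},\qquad b_{-1}=b_q=0.
\end{equation}
Its real part is a multiple of $\xi$. So it is enough to show that $\|h\|^2\le q^{1.1}$. Let $d_j=b_j^2-b_{j-1}^2$. By \eqref{eq:rec} and induction,
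\begin{equation}\label{eq:rule}
\sum_{i\le j}d_ih_i^2=b_j^2(h_j^2+h_{j+1}^2)-\mu b_jh_jh_{j+1}.
\end{equation}
In particular, the sum over all $i$ is zero. Put $F_j=\sum_{i\le j}\max(d_i,0)h_i^2$.

We have $b_j^2=\gamma_j(q-j)^2(j+1)/n$, where $\gamma_j=1+O(q/n)$ and $\gamma_j/\gamma_{j-1}=1+O(1/n)$. So $b_j^2/(j+1)$ is decreasing, and $b_{j-1}^2/b_j^2\ge1+1/(2(q-j))$ for $q/2\le j<q$. These two facts give
\begin{equation}\label{eq:d}
\max(d_j,d_{j+1})\le\frac{b_j^2}{j+1},\qquad\qquad-d_j\gtrsim\frac{(q-j)q}n\quad\text{for }j\ge q/2 .
\end{equation}
Choose $j_0\asymp n/q^2$ so that $b_j\ge6\mu$ for $j_0\le j\le q/2$, and let $k_0=\lfloor\sqrt{n/q}\rfloor$. We bound $h$ on four ranges.

\begin{enumerate}
\item[a)] For $j\le j_0$ the $b_j$ increase, so $|h_{j+1}|\le(1+\mu/b_j)\max(|h_j|,|h_{j-1}|)$. Since $\sum_{j\le j_0}1/b_j=O(n/q^2)$, we get $|h_j|\le q^{0.01}$ on this range if $c_0$ is small. As $b_{j_0}=O(1)$, we also get $F_{j_0}=O(q^{0.02})$.

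\item[b)] For $j_0\le j\le q/2$, equation \eqref{eq:rule} gives $b_j^2(h_j^2+h_{j+1}^2)\le1.1F_{j+1}$. By \eqref{eq:d},
\[
F_{j+1}-F_{j-1}\le\frac{1.1}{j+1}F_{j+1}.
\]
Iterating in steps of two gives $F_q=F_{q/2}\lesssim q^{0.55}F_{j_0}\lesssim q^{0.57}$. The sum of $h_j^2$ over this range is at most $1.1F_q\sum b_j^{-2}=O(q^{0.57}\log^2q)$.

\item[c)] For $q/2<j\le q-k_0$ we have $-d_j\gtrsim\sqrt{q/n}$. Since $\sum_jd_jh_j^2=0$, the sum of $h_j^2$ over this range is $O(F_q\sqrt{n/q})=O(q^{1.07}\sqrt{\log q})$.

\item[d)] For $j>q-k_0$, both $b_j$ and $b_{j-1}$ are at most $2$. By \eqref{eq:rec}, the sum of $h_j^2$ over this range is at most $16\|h\|^2/\mu^2\le\|h\|^2/2$.
\end{enumerate}
Adding the four bounds gives $\|h\|^2\le q^{1.1}$ for large $q$.
\end{proof}

\begin{theorem}\label{thm:fail}
There is an absolute constant $c>0$ such that, for every sufficiently large even $q$, some even $n\ge cq^2\log q$ satisfies $\vartheta(n,q)>\binom{n/2}{q/2}$.
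\end{theorem}

\begin{proof}
Let $n_1=\frac14c_0q^2\log q$. At $n=n_1$, choose $k\asymp\sqrt{n_1/q}$ with $\delta:=\delta_k\in[100,101]$. As $q\to\infty$,
\[
\|\Delta e_k\|^2=(2+o(1))\delta^2,\qquad\|\Delta^2e_k\|^2=(6+o(1))\delta^4 .
\]
Every $s\ge0$ outside $[\delta,10\delta]$ satisfies $s^2\le\delta^2+s^4/(100\delta^2)$. If all eigenvalues of $\Delta$ had their moduli outside this interval, the spectral theorem would give $2\le1.06+o(1)$. So $\nu_m/\sqrt{n_1}\in[100,1010]$ for some $m$.

By Proposition \ref{prop:angles}, $\theta_m$ decreases by more than $\pi$ on $[n_1,4n_1]$. Hence $\theta_m(t)\in\pi\mathbb Z$ for some real $t$ in this interval, and $49\le\mu_m(t)\le1011$. At the parameter $t$ there is then a unit vector $\xi\in E_m$ fixed by both $\sigma_e$ and $\sigma_f$. It satisfies
\[
|\xi_0|=|\ip\xi{D^2e_0}|/\mu_m^2=O(q/t).
\]

Let $n$ be an even integer with $|n-t|\le1$, and keep $\xi$ fixed. For $s$ between $t$ and $n$, equation \eqref{eq:eps} gives $D(s)=\sqrt{t/s}\,D(t)+O(\varepsilon)$. So $\|Z(s)\xi\|=O(1/n)$ by \eqref{eq:Z}, and $W^T\xi$ moves by $O(1/n)$ as $s$ goes from $t$ to $n$. By Lemma \ref{lem:amp}, after possibly changing the sign of $\xi$, we have at the parameter $n$
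\[
\ip\xi{f_0}\ge q^{-0.6},\qquad\ip\xi{f_i}=O(1/n)\quad\text{for odd }i.
\]

We repair the odd coordinates with the even vector $Xz$. The off-diagonal entries of $X$ in the basis $f_i$ are nonpositive, so Lemma \ref{lem:kernel} gives
\[
-\ip{Xz}{f_i}\ge b_i\,\tilde z_{q-1-i}\gtrsim\sqrt{q/n}\qquad\text{for odd }i.
\]
Also $\ip{Xz}{f_0}=\kappa\ip{f_0}{Xf_0}\le q\kappa$. For a large absolute constant $C_1$, put
\[
\eta=\xi-\xi_0z-\frac{C_1}{\sqrt{nq}}\,Xz .
\]
This vector is even, $\eta_0=0$, and $\ip\eta{f_i}\ge0$ for odd $i$. Moreover,
\[
\ip\eta{f_0}\ge q^{-0.6}-O\big(\kappa\sqrt{q/n}\big)\ge q^{-0.6}-O(q^{-3/4})>0 .
\]
Since $\ip z{f_i}>0$ for even $i$, the even vector $z+\rho\eta$ satisfies \eqref{eq:lp} for small $\rho>0$. Its objective value exceeds $\kappa$, so the theorem follows from Proposition \ref{prop:lp}.
\end{proof}

\section{Application to Reduced Density Matrices}\label{sec:yang}

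Let $\mathcal H$ be a finite-dimensional Hilbert space. We give its exterior algebra the norm in which increasing wedge products of an orthonormal basis are orthonormal. A unit vector $\psi\in\Lambda^n\mathcal H$ is a state of $n$ fermions. Its $q$-particle reduced density matrix, normalized to have trace $\binom nq$, has largest eigenvalue
\[
\lambda_q(\psi)=\max\big\{|\ip\psi{\alpha\wedge\beta}|^2\ \big|\ \alpha\in\Lambda^q\mathcal H,\ \beta\in\Lambda^{n-q}\mathcal H,\ \|\alpha\|=\|\beta\|=1\big\}.
\]
Yang proved that $\lambda_2\le n/2$ \cite{Yang62}, and Bell \cite{Bell} found the order of growth in $n$ for each $q$. Yang conjectured \cite{Yang63} that for even $n$ and $q$ the maximum is attained by pairing states, the normalized powers of a standard symplectic form. The dimension-free form of his conjecture says that the supremum of $\lambda_q(\psi)$ over all $\mathcal H$ and $\psi$ is $\binom{n/2}{q/2}$.

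\begin{theorem}
Let $C$, $c$ and $\mathcal R_q$ be as in Theorem \ref{thm:main}, and let $q$ and $n\ge Cq^2\log q$ be even. If $n\notin\mathcal R_q$, then
\[
\sup_{\mathcal H,\psi}\lambda_q(\psi)=\binom{n/2}{q/2}.
\]
If $n\in\mathcal R_q$, the supremum exceeds this number by a factor of at most $1+e^{-cn/q^2}$.
\end{theorem}

\begin{proof}
Regard $\alpha$ and $\beta$ as antisymmetric tensors of norm one. For a $q$-subset $S$, choose $\pi\in S_n$ taking $\{1,\dots,q\}$ to $S$, and set $\Psi_S=\operatorname{sgn}(\pi)\,\pi(\alpha\otimes\beta)$. This vector does not depend on the choice of $\pi$. The matrix $M_{ST}=\binom nq^{-1}\ip{\Psi_S}{\Psi_T}$ is positive semidefinite, its trace is one, and its entries sum to $\|\alpha\wedge\beta\|^2$.

If $|S\setminus T|=k$, then $\ip{\Psi_S}{\Psi_T}$ is $(-1)^k$ times the expectation of the operator that exchanges $k$ slots of $\alpha$ with $k$ slots of $\beta$. This expectation is the trace of the product of the two $k$-particle marginals, so it is nonnegative. Hence $M$ is real and $M_{ST}\le0$ for odd $k$. It follows that $\lambda_q(\psi)\le L(n,q)$, and Theorem \ref{thm:main} gives both upper bounds.

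For the lower bound, let $\Omega$ be the standard symplectic form in dimension $2d$, so that $\|\Omega^j\|^2=j!^2\binom dj$. Then $\|\Omega^{n/2}\|^2/(\|\Omega^{q/2}\|^2\|\Omega^{N/2}\|^2)$ tends to $\binom{n/2}{q/2}$ as $d\to\infty$.
\end{proof}

\begin{remark}
Theorem \ref{thm:fail} does not disprove Yang's conjecture, since a feasible point of \eqref{eq:lp} need not come from a pair of forms. It does show that a proof of the conjecture for all $n$ needs constraints beyond \eqref{eq:lp}.
\end{remark}

\end{document}
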